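\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbf A}
\renewcommand{\P}{\mathbf P}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Sha}{Sha}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title[Non-$n$-th powers with few unknowns]{The complement of the $n$-th powers in a number field is diophantine with few unknowns}
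\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colliot-Th\'el\`ene and Van Geel proved that the elements of a number field $k$ which are not $n$-th powers form a diophantine set. We bound the number of unknowns independently of $n$. Four unknowns suffice when $k$ contains the $p$-th roots of unity for each prime $p$ dividing $n$. The proof combines a family of toric surfaces with a sieve. Using a family of Enriques surfaces and the recent $2$-converse theorem for elliptic curves over $\Q$, we obtain, for every $n$, five unknowns over $\Q$ and $d+7$ unknowns over any field of degree $d$. Finiteness of Tate--Shafarevich groups would give five unknowns over every number field.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a number field and $N\ge 1$. A subset $D$ of $k$ is \emph{diophantine with $N$ unknowns} if, for some $P\in k[u,x_1,\dots,x_N]$, it consists of the $u\in k$ for which $P(u,x)=0$ is soluble in $k^N$. Equivalently, $D=f(Z(k))$ for a morphism $f\colon Z\to\A^1_k$ with $\dim Z\le N$ (Lemma~\ref{dim}). We write $\rk(D)$ for the least possible dimension of $Z$. Apart from conventions for cofinite sets, this is the existential rank of \cite{DDF}. We prove (Theorems \ref{main} and \ref{variant}):

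\medskip
{\it Let $k$ be a number field of degree $d$ and let $n>1$. The set of elements of $k$ which are not $n$-th powers is diophantine with
\begin{itemize}
\item[(a)] $4$ unknowns, if $\mu_p\subset k$ for every prime $p$ dividing $n$;
\item[(b)] $5$ unknowns, if $k=\Q$, and more generally if $(H_k)$ below holds;
\item[(c)] $d+7$ unknowns, in all cases.
\end{itemize}}
\medskip

The property in (b) is the following.
\begin{itemize}
\item[$(H_k)$] If $E/k$ is an elliptic curve with $E(k)[2]\simeq\Z/2$ and $\#\Sel_2(E)=4$, then $\Sha(E)[2]=0$.
\end{itemize}
Such a curve has $\dim\Sha(E)[2]\le1$. As the Cassels--Tate pairing is alternating, $(H_k)$ follows from the finiteness of $\Sha(E)$. Over $\Q$ we use the $2$-converse theorem \cite[Thm.~1.1]{OA}: \emph{if $E/\Q$ has a rational point of order $2$ and its $2^\infty$-Selmer group has corank at most $1$, then $\Sha(E)$ is finite.} It implies $(H_\Q)$; see also \cite{CTS}. This recent preprint is used for (c) and for the case $k=\Q$ of (b). Part (a) rests only on classical results.

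That the set in question is diophantine is due to Poonen \cite{Po} when $n$ is a power of $2$. For general $n$ it is due to Colliot-Th\'el\`ene and Van Geel \cite{CTVG}, after conditional work of V\'arilly-Alvarado and Viray \cite{VAV}. Poonen uses a family of Ch\^atelet surfaces, and we claim nothing new for $n=2$. The proof in \cite{CTVG} reduces to the case where $n=p$ is prime and $\mu_p\subset k$. There it uses a variety of dimension $p(2p+1)+1$, which (a) replaces by one of dimension $4$. The later proofs of Dittmann \cite{Di} and Morrison \cite{Mo} use algebras of degree $p$, and their number of unknowns also grows with $p$.

It is now known that $\Z$ is diophantine in $\Q$; see \cite{BB1}, and \cite{BB2} for other number fields. This gives bounds independent of $n$, but large ones. Fehm and Hu \cite{FH} record the unoptimized bound $2801$ for all diophantine sets over $\Q$, and the smallest count we know for $\Z$ itself is ten \cite{Ten}. For a different set, the complement of the ring of integers, Sun \cite{Sun} obtains three unknowns over $\Q$ and four over any number field.

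We do not determine the exact number of unknowns. One unknown defines only thin or cofinite sets \cite[\S8]{DDF}, so at least two are needed. We cannot decide whether three always suffice, and without $(H_k)$ we have no bound independent of both $k$ and $n$.

The main idea is to detect $p$-th powers, for $p$ odd, with quaternion algebras alone. We construct sets which cannot contain a power $W^p$, because a quaternion algebra $(a,\phi(W))$, with $\phi$ a fixed polynomial, would violate the reciprocity law. We must then show that these sets meet the nontrivial cosets $uk^{\times p}$. In case (a) this leads to a condition on all the prime factors of $x^p-uy^p$, for which one would normally invoke Schinzel's hypothesis. Instead we let $a$ run through a large finite group. Each large prime factor imposes one linear condition on $a$, a sieve leaves at most $p-2$ such factors, and the dyadic places provide $p-1$ degrees of freedom. In cases (b) and (c) the element $a$ varies freely, and its ramification is controlled by the \'etale double cover of an Enriques surface.

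Rational points on that cover are found by Swinnerton-Dyer's method, as applied to Kummer surfaces in \cite{SSD,HS}, with $2$-isogenies as in \cite{BSD} and twisting by primes as in \cite{MR}. A simultaneous descent is also combined with the $2$-converse theorem in \cite{Sun}. Diophantine conditions that force even valuations at all good places are central to \cite{BB1}, and \cite{BB2} transfers them from $\Q$ to a number field by means of a norm polynomial, as we do in \S5. The sieve is carried out in \S6.

\bigskip
\noindent{\bf Background and notation}
\medskip

We write $a\sim b$ if $a/b$ is a nonzero square in the field under discussion. For a finite place $v$ we use the usual notation $k_v,O_v,\m_v,\F_v$. We call $v$ \emph{large} if $\#\F_v$ is odd and exceeds $100$. Hilbert symbols $(a,b)_v$ take values in $\Z/2$. If $v$ is odd and $v(e)$ is even, $[e]_v\in\Z/2$ is $0$ exactly when $e$ is a square in $k_v$. The ring of $S$-integers is $O_S$. We use four standard facts.

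(F1) Let $S$ be a finite set of finite places, and let $e\in k$ be a nonsquare at each of them. The functions $y/(y^2-e)$ and $y^2/(y^2-e)$ embed $\P^1(k_v)$ in $k_v^2$ for $v\in S$. By the $v$-adic Weierstrass theorem and strong approximation, any continuous functions $\P^1(k_v)^m\to k_v$, $v\in S$, can be uniformly approximated by a single polynomial over $O_S$ in the $y_j/(y_j^2-e)$ and $y_j^2/(y_j^2-e)$.

(F2) Let $S$ be a finite set containing the archimedean and dyadic places, with $O_S$ principal. The image of $O_S^\times$ in $\prod_{v\in S}k_v^\times/k_v^{\times2}$ is its own orthogonal complement. Hence, given $c_v\in k_v^\times$ for $v\in S$ and a finite set $T$ of places outside $S$ such that
\[ \textstyle\sum_{v\in S}(e,c_v)_v+\sum_{v\in T}[e]_v=0\qquad\text{for all }e\in O_S^\times, \]
there is $c\in k^\times$ with $c\sim c_v$ on $S$, $v(c)=1$ on $T$, and $v(c)=0$ outside $S\cup T$.

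(F3) Let $q$ be a binary quadratic form over $k$ of discriminant $\delta\ne0$, representing $c_v\ne0$ over $k_v$. Then $(\delta,c_v)_v$ does not depend on $c_v$, and it vanishes at odd places of good reduction. The sum of these symbols over all $v$ is zero.

(F4) Let $M/k$ be a finite extension and let $f_1,\dots,f_m\in M(s_1,\dots,s_r)^\times$ be independent modulo squares over $\bar k$. The points of $k^r$ at which the values of the $f_j$ are independent in $M^\times/M^{\times2}$ are dense in $\prod_{v\in S}k_v^r$, for every finite $S$ \cite[Ch.~3]{Se}.

\section{Algebra}

In this section $k$ is any field of characteristic zero.

\begin{lem}\label{dim}
If $\rk(D)\le N$ and $N\ge1$, then $D$ is diophantine with $N$ unknowns.
\end{lem}

\begin{proof}
A product of polynomials defines a union. By noetherian induction it is therefore enough to treat some dense open subset of an integral $Z$ of dimension $m\le N$. If $f$ is not dominant, $f(Z(k))$ is finite. Otherwise put $B=k[u,x_1,\dots,x_{m-1}]$. By the primitive element theorem, $Z$ has a dense open subset isomorphic over $\A^1$ to the spectrum of $B[1/g][Y]/(F)$, where $F\in B[Y]$ is monic and $g\in B$ is a nonzero multiple of $F(0)$. The polynomial $F(g^2Y)/F(0)$ lies in $1+gB[Y]$, so it defines a closed hypersurface of $\A^{1+m}$ isomorphic to this open subset.
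\end{proof}

The rank of a finite union is at most the maximum of the ranks, and applying a polynomial map $k\to k$ does not increase the rank. We also have $\rk(D\cdot k^{\times p})\le\rk(D)+1$.

The next surface is an open subset of a del Pezzo surface of degree $6$; compare \cite{CTKM}.

\begin{lem}\label{toric}
Let $K=k(\sqrt a)$ be a quadratic extension and $L$ a cubic \'etale $k$-algebra. Let $\theta\in L^\times$ and $\eta\in K^\times$ satisfy $\eta\bar\eta=N_{L/k}(\theta)$. The equations
\[ \xi\bar\xi=\theta,\qquad N_{L\otimes K/K}(\xi)=\eta^2/\bar\eta\qquad(\xi\in L\otimes K) \]
define a surface over $k$. It has a $k$-point if and only if $(a,\theta)=0$ in $\Br L$.
\end{lem}

\begin{proof}
Over $\bar k$ the variety is given by $\xi_1\xi_2\xi_3=$ a nonzero constant. The first equation is soluble if and only if $(a,\theta)=0$. If $\xi$ solves it and $\nu=N_{L\otimes K/K}(\xi)$, then $\nu\bar\nu=\eta\bar\eta$, and $\eta\bar\xi^2/(\bar\nu\xi)$ solves both.
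\end{proof}

For a pair $(Q,q)$ of binary quadratic forms, write
\[ \operatorname{disc}(\lambda Q+q)=\Delta\lambda^2+2I\lambda+\delta,\qquad R=(I^2-\Delta\delta)/4 .\]
Thus $\Delta$ and $\delta$ are the two discriminants and $R$ is the resultant. We call $\Delta,\delta,R$ the \emph{invariants} of the pair.

\begin{lem}\label{jac}
Suppose $c\Delta\delta R\ne0$. The curve $C^c\subset\P^3$ given by $Q(x,y)=z^2$, $q(x,y)=ct^2$ is a $2$-covering of
\[ E^c:\quad Y^2=X(X^2-2cIX+c^2\Delta\delta), \]
by a map for which $X=\Delta(ct/z)^2$.
\end{lem}

\begin{proof}
Put $\lambda=-ct^2/z^2$. The form $\lambda Q+q$ is isotropic over $k(C^c)$, so its discriminant is a square. With $X=-c\Delta\lambda$ this gives a map to $E^c$. It has degree $4$, since $\lambda$ has degree $8$. Diagonalize $Q$ and $q$ over $\bar k$; then $Y$ is a constant multiple of $xyt/z^3$. So the map is the quotient by the group $(\Z/2)^2$ of even sign changes of $(x:y:z:t)$. This group acts without fixed points, hence by the $2$-torsion of the Jacobian.
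\end{proof}

Given two pairs $(Q_1,q_1)$, $(Q_2,q_2)$ and $\gamma\in k^\times$, let $Y_\gamma$ be the surface
\begin{equation}\label{enriques}
\gamma\,Q_1(x_1)Q_2(x_2)=z_1^2\ne0,\qquad Q_1(x_1)\,q_1(x_1)\,q_2(x_2)=z_2^2\ne0,
\end{equation}
where $Q(x)$ stands for $Q(x,1)$. When the invariants are nonzero it is an open subset of an Enriques surface. The \emph{class} of a point is the square class $a$ of $Q_1(x_1)$. A point of class $a$ thus amounts to a solution of
\[ Q_1(x_1,y_1)\sim\gamma\,Q_2(x_2,y_2)\sim q_1(x_1,y_1)\,q_2(x_2,y_2)\sim a .\]
Over a local field we may allow $y_i=0$ here, by a small perturbation.

Let $L/k$ be a field extension of degree $m\ge2$. We call $\varphi\in L^\times$ \emph{generic} if its images $\varphi_1,\dots,\varphi_m$ under the $k$-embeddings $L\to\bar k$ are independent modulo squares in the Galois closure of $L$.

\begin{lem}\label{signs}
Let $\varphi_0\in k$, let $\varphi_1,\dots,\varphi_m$ be the roots of a monic polynomial over $k$, and put
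\begin{equation}\label{F}
F(t)=\prod_{\rm signs}\bigl(t\pm\sqrt{\varphi_0}\pm\sqrt{\varphi_1}\pm\dots\pm\sqrt{\varphi_m}\bigr).
\end{equation}

(i) The coefficients of $F$ are universal polynomials over $\Z$ in $\varphi_0$ and the elementary symmetric functions of $\varphi_1,\dots,\varphi_m$. If $\varphi_j\in k^\times$ for some $j\ge0$, then $(\varphi_j,F(t))=0$ in $\Br k$ for all $t\in k$ with $F(t)\ne0$.

(ii) Suppose that $\varphi_0\ne0$ and that $\varphi_1,\dots,\varphi_m$ come from a generic $\varphi\in L$. Then $F$ is separable. Any $\sigma\in\Gal(\bar k/k)$ fixing $\sqrt{N_{L/k}\varphi}$ can be multiplied by an element of the commutator subgroup so as to permute $\sqrt{\varphi_1},\dots,\sqrt{\varphi_m}$.
\end{lem}

\begin{proof}
(i) The product is invariant under sign changes and permutations. If $\varphi_j\in k$ is not a square, $F(t)$ is the norm from $k(\sqrt{\varphi_j})$ of the product of those factors in which $\sqrt{\varphi_j}$ has sign $+$.

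(ii) All sign changes of $\sqrt{\varphi_1},\dots,\sqrt{\varphi_m}$ are induced by the Galois group. A multiple root would give a nonempty set $J$ of indices $j\ge1$ with $\sum_{j\in J}\pm\sqrt{\varphi_j}\in\{0,\pm\sqrt{\varphi_0}\}$. Counting conjugates gives $J=\{j\}$ and $\varphi_j=\varphi_0\in k$, contrary to genericity.

The Galois group is transitive on the indices, so a change of exactly two signs is induced by a commutator. Finally $\sigma$ fixes $\sqrt{\varphi_1}\cdots\sqrt{\varphi_m}$, so it acts as a permutation followed by an even number of sign changes.
\end{proof}

\section{Arithmetic}

From now on $k$ is a number field. The first lemma is a familiar use of quaternion algebras; compare \cite{Da} and \cite[Lemma 2.1]{Sun}.

\begin{lem}\label{local}
Let $S$ be a finite set of finite places.

(i) For $v\in S$ let $B_v\subset\P^1(k_v)^m$ be open and closed. The set of $y\in k^m$ which lie in every $B_v$ is the image of $V(k)$ under a morphism $V\to\A^m_k$ with fibres of dimension at most $2$.

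(ii) The inverse image in $k^\times$ of any subset of $\prod_{v\in S}k_v^\times/k_v^{\times p}$ has rank at most $4$.
\end{lem}

\begin{proof}
(i) Adding a place with $B_v=\P^1(k_v)^m$ if necessary, take a quaternion algebra $(b,c)$ ramified exactly on $S$. By (F1) there is a rational function $h$, regular and nonzero on $k^m$, such that for $v\in S$ the value $h(y)$ is a nonsquare in $k_v$ exactly when $y\in B_v$. By Hasse--Minkowski, the equation $bx_1^2+cx_2^2-bcx_3^2=h(y)$ is soluble if and only if $h(y)$ is a nonsquare at every ramified place.

(ii) Given one class at each $v\in S$, choose a nonempty compact open subset $B_v$ of that class. Multiply the set in (i) by $k^{\times p}$ and use weak approximation.
\end{proof}

\begin{prop}\label{family}
Let $k$ be totally imaginary, let $S$ be a finite set of finite places containing the dyadic ones, and let $a\in O_S^\times$. Let $S_a$, resp.\ $J_a$, be the set of places in $S$, resp.\ outside $S$, at which $a$ is not a square. Suppose $S_a\ne\emptyset$, and for $v\in S_a$ let $B_v\subset k_v\setminus\{1\}$ be compact and open. There is a set $D_a\subset k$ of rank at most $3$ such that:

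(i) if $z\in D_a$, then $z\in B_v$ for all $v\in S_a$, and no $v\in J_a$ has $v(1-z)$ positive and odd;

(ii) if $z\in k$ lies in $B_v$ for all $v\in S_a$, and $v(1-z)\le0$ for all $v\in J_a$, then $z\in D_a$.
\end{prop}

\begin{proof}
Put $y=1-z$, $f_1=y/(y^2-a)$ and $f_2=y^2/(y^2-a)$. Then $f_2=\eta\bar\eta$ with $\eta=y/(y-\sqrt a)$. By strong approximation choose $\beta\in O_S$, near $1$, with $(a,\beta^2-1)_v=1$ for all $v\in S_a$. Put $\alpha_0=(\beta^2-1)/4a\in O_S$, so that $(a,-\alpha_0)_v=1$ on $S_a$. Consider
\[ P_{z,\alpha}(T)=T^3+\alpha T^2+\beta f_1T-f_2 .\]

Let $v\in S_a$. Call $(z,\alpha)\in\P^1(k_v)\times k_v$ \emph{suitable} in either of two cases:
\begin{itemize}
\item $z\notin B_v$, and $P_{z,\alpha}$ has a simple root $\theta\in k_v^\times$ with $(a,\theta)_v=1$;
\item $z\in B_v$, the polynomial $P_{z,\alpha}$ is separable, and $(a,T)=0$ over $k_v[T]/(P_{z,\alpha})$.
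\end{itemize}
The suitable pairs form an open set, which contains $(1,\alpha_0)$.

Every $z$ occurs in a suitable pair. Indeed, for $z\ne1$ and $\alpha$ large we have $P_{z,\alpha}=(T-\theta)(T^2+bT+f_2/\theta)$, where $-\theta/\alpha$ is close to $1$ and $b=O(1/\alpha)$. The quadratic factor then has discriminant $\sim f_2\alpha$. If $z\notin B_v$, take $\alpha$ with $(a,-\alpha)_v=1$. If $z\in B_v$, take $\alpha\sim af_2$. Then the quadratic factor defines $k_v(\sqrt a)$, and $\theta\sim-af_2$ is a norm from this field.

By compactness there is a locally constant function on $\P^1(k_v)$, with value $\alpha_0$ at $z=1$, whose graph consists of suitable pairs. So does the graph of any uniformly close function. As $f_1$ and $f_2$ vanish at $z=1$, (F1) gives a polynomial $\alpha\in O_S[f_1,f_2]$, with constant term $\alpha_0$, such that $(z,\alpha(z))$ is suitable for all $v\in S_a$ and all $z\in\P^1(k_v)$.

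Put $P_z=P_{z,\alpha(z)}$. Let $D_a$ be the set of $z\ne1$ in $k$ for which $P_z$ is separable and $(a,T)=0$ over $k[T]/(P_z)$. The norm of $T$ is $\eta\bar\eta$, so Lemma \ref{toric} gives $\rk(D_a)\le3$. The local conditions on $(a,T)$ above $v\in S_a$ hold exactly when $z\in B_v$. There is no condition at a place where $a$ is a square.

It remains to consider $v\in J_a$. Here $P_z$ has coefficients in $O_v$. If $v(y)\le0$, then $f_2$ is a unit, so $T$ is a unit and $(a,T)$ splits above $v$. If $v(y)>0$, then $v(f_1)=v(y)$ and
\[ f_1^{-2}P_z(f_1T)=f_1T^3+\alpha T^2+\beta T+a-y^2\equiv\alpha_0T^2+\beta T+a \pmod{\m_v}.\]
Since $\beta^2-4a\alpha_0=1$, the reduction has a simple nonzero root. So $P_z$ has a root in $k_v$ of valuation $v(y)$, and $(a,T)$ does not split if $v(y)$ is odd.
\end{proof}

The following substitute for Schinzel's hypothesis is proved in \S6.

\begin{prop}\label{sieve}
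There is an absolute constant $C$ with the following property. Let $p$ be an odd prime and $u\in k^\times\setminus k^{\times p}$. Let $K/k$ be a finite multiquadratic extension with group $G$, and let $\Lambda\subset G$ be a subgroup of index at least $C$. Let $S$ be a nonempty finite set of finite places containing those ramified in $K$, and let $\Omega_v\subset k_v^\times$, $v\in S$, be nonempty open sets. Then there is $s\in k^\times$, lying in every $\Omega_v$, for which the group
\[ H=\langle\,\Frob_v: v\notin S,\ v(1-us^p)>0\,\rangle\subset G \]
satisfies $\dim_{\F_2}(H\cap\Lambda)\le p-2$.
\end{prop}

We now turn to the surfaces \eqref{enriques}.

\begin{lem}\label{points}
Let $v$ be a finite place at which the forms below are integral.

(i) Suppose that $v$ is large and that $Q,q$ have linearly independent reductions, as is the case when $v(R)\le1$. Let $a,c$ be units represented modulo $\m_v$ by $Q,q$ respectively; this is no restriction for a form with unit discriminant. Then at some point of $O_v^2$ both forms take unit values, with $Q\sim a$ and $q\sim c$.

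(ii) If $R_1R_2$ is a unit and $v(\gamma)$ is even, the class of every point of $Y_\gamma(k_v)$ has even valuation.
\end{lem}

\begin{proof}
(i) The nonzero values of a degenerate reduction lie in one square class, so such a form only excludes one point of $\P^1(\F_v)$. If both reductions are nondegenerate, none of $Q,q,Qq$ reduces to a constant times a square, and Weil's bound for character sums applies.

(ii) Take $(x_i,y_i)$ primitive. If the class had odd valuation, both $Q_i(x_i,y_i)$ would lie in $\m_v$. Then both $q_i(x_i,y_i)$ would be units, although their product has odd valuation.
\end{proof}

We call two pairs $(Q_i,q_i)$ \emph{marked} if, for each of their six invariants $e$, we are given a large place $w(e)$ at which the four forms are integral, $e$ has valuation $1$, and the other five invariants are units.

\begin{theo}\label{hasse}
Assume $(H_k)$. Let $(Q_i,q_i)$, $i=1,2$, be marked pairs. Suppose that for every place $v$ there is $c_v\in k_v^\times$, a unit if $v$ is marked, such that $C_1^{c_v}$ and $C_2^{c_v}$ have $k_v$-points. Then for some $c\in k^\times$ both $C_1^c(k)$ and $C_2^c(k)$ are infinite.
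\end{theo}

\begin{proof}
Take $S$ as in (F2), such that outside $S$ the forms are integral and the invariants are units. The six invariants form a basis of a subgroup $\Gamma$ of $O_S^\times/O_S^{\times2}$.

\emph{Descent.} We omit the index $i$ for the moment and recall descent by $2$-isogeny \cite[X.4]{Si}. The coordinate $X$ induces a homomorphism $E^c(k_v)\to k_v^\times/k_v^{\times2}$, whose image $\cL_v$ contains $\Delta\delta$. The corresponding image for the isogenous curve $Y^2=X(X^2+4cIX+16c^2R)$ is $\cL_v^\perp$, and it contains $R$. If $C^c(k_v)\ne\emptyset$, then $\Delta,\delta\in\cL_v$ by Lemma \ref{jac}. At an odd place where the forms are integral and $c$ is a unit, the equations show:
\begin{equation}\label{units}
\text{$\cL_v$ consists of unit classes if $v(\Delta\delta)=0$, and so does $\cL_v^\perp$ if $v(R)=0$.}
\end{equation}
Let $\cS,\cS^*\subset k^\times/k^{\times2}$ be the Selmer groups defined by the $\cL_v$ and by the $\cL_v^\perp$. There is an exact sequence
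\[ 0\to\langle R\rangle\to\cS^*\to\Sel_2(E^c)\to\cS .\]
It suffices to find $c$ such that, for $i=1,2$, the curve $C_i^c$ is everywhere locally soluble and
\begin{equation}\label{minimal}
\cS_i=\langle\Delta_i,\delta_i\rangle,\qquad\cS_i^*=\langle R_i\rangle .
\end{equation}
Indeed, $\Sel_2(E_i^c)$ then has order $4$, being generated by the class of $C_i^c$ and that of the unique rational point of order $2$. By $(H_k)$, the curve $C_i^c$ has a rational point and $E_i^c$ has rank one.

\emph{Auxiliary places.} Let $v\notin S$ and let $v(c)$ be odd. Then $E^c$ has reduction of type $I_0^*$, so $E^c(k_v)/2$ is generated by $2$-torsion points. Thus $\cL_v$ is generated by $\Delta\delta$ and, if $R$ is a square, by the elements $c(I\pm2\sqrt R)$, which have odd valuation. We use three types of places:
\[
\begin{array}{l|ccc|l}
 &[\Delta]_v&[\delta]_v&[R]_v&\cL_v\\ \hline
\text{neutral}&1&0&1&\text{the unit classes}\\
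\text{strict}&0&0&1&\text{trivial}\\
\text{relaxed}&1&0&0&k_v^\times/k_v^{\times2}
\end{array}
\]
In each case $q$ has two zeros in $\P^1(k_v)$, and the product of the values of $Q$ at these zeros is $\sim R$. For the first two types, one of the two values is therefore a square. For a relaxed place we require in addition that both be squares. In all three cases $C^c(k_v)\neq\emptyset$.

The additional requirement is independent of all conditions in quadratic extensions of $k$. Indeed, as $\delta$ and $R$ are independent modulo squares, the square roots of the two values generate over $k(\sqrt\delta)$ a dihedral extension of $k$ of degree $8$, in which a commutator changes both signs.

Call $v\notin S$ \emph{admissible} if it is neutral for one index and of any of the three types for the other. By Chebotarev's theorem there are infinitely many admissible places of each kind. Moreover $[\,\cdot\,]_v$ can be any prescribed extension, to a finite group of square classes, of the corresponding character of $\Gamma$.

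For a finite set $T$ of admissible places define $\cS_i(T)$ and $\cS_i^*(T)$ by the following local conditions: those of $E_i^{c_v}$ on $S$, those of the table on $T$, and the unit classes elsewhere. These groups contain the right-hand sides of \eqref{minimal}. Applying \eqref{units} at the marked places gives
\begin{equation}\label{gamma}
\cS_i(T)\cap\Gamma=\langle\Delta_i,\delta_i\rangle,\qquad\cS_i^*(T)\cap\Gamma=\langle R_i\rangle .
\end{equation}
Adding to $T$ a place which is neutral for $i$ changes neither group. By the Greenberg--Wiles formula \cite[8.7.9]{NSW}, a strict place lowers $\dim\cS_i-\dim\cS_i^*$ by one, and a relaxed place raises it by one.

\emph{Parity.} For $e\in O_S^\times$ put $\psi_T(e)=\sum_{v\in S}(e,c_v)_v+\sum_{v\in T}[e]_v$. By the table,
\[ \epsilon_i=\psi_T(\Delta_iR_i)+\dim\cS_i(T)-\dim\cS_i^*(T)\in\Z/2 \]
does not depend on $T$. At $v=w(R_i)$ we may multiply $c_v$ by a nonsquare unit without losing local points, by Lemma \ref{points}(i). This changes no local condition. For the index $3-i$ the reduction is good. For the index $i$ the group $\cL_v$ consists of unit classes orthogonal to $R_i$, so it is trivial. The change therefore alters $\epsilon_i$ and not $\epsilon_{3-i}$. We may thus assume $\epsilon_1=\epsilon_2=1$.

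\emph{Choice of $T$.} Start from $T=\emptyset$. If $\xi\in\cS_i(T)$ is not in $\langle\Delta_i,\delta_i\rangle$, then $\xi\notin\Gamma$ by \eqref{gamma}. Add a place which is strict for $i$ and has $[\xi]_v=1$. This lowers $\dim\cS_i$ by one and leaves the other three groups unchanged. In the same way relaxed places reduce $\cS_i^*$. After finitely many steps \eqref{minimal} holds, and then $\psi_T(\Delta_iR_i)=0$.

If $\psi_T(\Delta_i)=1$, add a place which is relaxed for $i$. The group $\cS_i^*$ remains $\langle R_i\rangle$, so $\dim\cS_i$ increases by one. Then restore \eqref{minimal} with a strict place. Together these two places change $\psi_T(\Delta_i)$ and $\psi_T(R_i)$, and they do not change the other four values. Finally $\psi_T(\delta_i)=0$ by (F3). We have therefore arranged that $\psi_T$ vanishes on $\Gamma$.

Let $\chi$ be a character of $O_S^\times/O_S^{\times2}$ which has the neutral pattern for both indices. Add two places with characters $\chi$ and $\chi+\psi_T$; both are neutral for both indices. Now $\psi_T=0$, and (F2) gives $c$. The curves $C_i^c$ have local points on $S\cup T$ and good reduction elsewhere, and \eqref{minimal} holds.
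\end{proof}

\begin{cor}\label{twist}
Assume $(H_k)$. Let $(Q_i,q_i)$ be marked pairs and put $w=w(\delta_2)$. Let $\varphi\in L$ be generic, and suppose that $\nu=N_{L/k}\varphi$ is a square in $k_w$. Define $F$ by \eqref{F} with $\varphi_0=\Delta_2$. Let $\Sigma$ be a set as in (F2), outside which all places are large, the forms are integral, and $\nu$ and the invariants are units.

Suppose given, for $v\in\Sigma$, points of $Y_1(k_v)$ of classes $a_v$, such that $\sum_{v\in\Sigma}(a_v,\nu)_v=0$ and such that at the marked places the values of the four forms have even valuation.

Then there are $t\in k$ with $F(t)\ne0$, a place $\q\notin\Sigma$, and a point of $Y_{F(t)}(k)$ of class $a$, such that:
\begin{itemize}
\item $a\sim a_v$ for $v\in\Sigma\setminus\{w\}$, and $v(a)$ is even outside $\Sigma\cup\{\q\}$;
\item $\varphi$ is a square in every completion of $L$ above $\q$.
\end{itemize}
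\end{cor}

\begin{proof}
For $e\in O_\Sigma^\times$ put $\psi(e)=\sum_{v\in\Sigma}(a_v,e)_v$. By Lemma \ref{points}(i), applied to the second pair and then to the first, both unit classes occur at $w$, with unit values of the four forms. Choose $a_w$ so that $\psi(\delta_2)=0$. We still have $\psi(\nu)=0$, and $\psi(\Delta_1)=\psi(\Delta_2)=0$ by (F3).

Let $\sigma\in\Gal(\bar k/k)$ act through $\psi$ on the square roots of the $\Sigma$-units. By Lemma \ref{signs}(ii) we may assume that it permutes $\sqrt{\varphi_1},\dots,\sqrt{\varphi_m}$. It then fixes the simple root $\sum_{j\ge0}\sqrt{\varphi_j}$ of $F$. Take a finite Galois extension containing $L$ and all these square roots, and an unramified place $\q\notin\Sigma$ with Frobenius $\sigma$. Then $F$ has a simple root in $k_\q$, the elements $\Delta_1,\delta_2$ are squares in $k_\q$, and $\varphi$ is a square at all places above $\q$. By (F2) there is $a\in k^\times$ with $a\sim a_v$ on $\Sigma$ which is a unit outside $\Sigma\cup\{\q\}$.

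Let $\theta$ be a zero of $q_2$ over $k_\q$. Since $F$ is monic of even degree and has a simple root in $k_\q$, weak approximation gives $t$ such that $\gamma=F(t)$ is a nonzero square on $\Sigma$ and $\gamma\sim aQ_2(\theta)$ at $\q$. We check that $Y_\gamma$ has a local point of class $a$ at every place.

On $\Sigma$ this is given. At $\q$, take $x_1$ near a zero of $Q_1$ with $Q_1\sim a$, and then $x_2$ near $\theta$ with $q_2\sim aq_1$. At any other place $v$ there is a primitive $(x_2,y_2)$ with $\gamma Q_2\sim a$ and $q_2$ a unit. If $v(\gamma)$ is even, this follows from Lemma \ref{points}(i). If $v(\gamma)$ is odd, then $\Delta_2$ is a square in $k_v$ by Lemma \ref{signs}(i), and we take a point near a zero of $Q_2$. In both cases Lemma \ref{points}(i) then supplies $(x_1,y_1)$.

Multiply $a$ and $\gamma$ by squares to make them units at the marked places. Theorem \ref{hasse} applies to the pairs $(aQ_1,aq_1)$ and $(a\gamma Q_2,q_2)$. Rational points with nonzero coordinates on the two resulting curves give a point of $Y_\gamma(k)$ of class $a$.
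\end{proof}

\section{The theorem}

Fix a prime $p$. Let $\omega$ generate the group of roots of unity of $p$-power order in $k$, and put
\[ N_p=k^\times\setminus\langle\omega\rangle k^{\times p}.\]

\begin{prop}\label{two}
We have $\rk(N_2)\le4$.
\end{prop}

\begin{proof}
Choose an odd place $v_0$ at which $\omega$ is not a square. Choose $\pi\in k$ with $v_0(\pi)=1$, and a totally positive $b\in k$ which is a nonsquare unit at $v_0$. Choose $b'\equiv b\bmod v_0$ which is a square at each $v\ne v_0$ with $(b,\pi)_v=1$, and such that $bb'\notin k^{\times2}$. Put
\[ c(x)=\pi(x^2-b'),\qquad h(x)=1+\kappa\,\frac{x^2-b'}{x^2-b}.\]
Here $\kappa\in O_k$ is congruent to $\omega-1$ modulo $v_0$, and is sufficiently small at the other finite places where one of $2,b,b',\pi$ is not a unit.

Let $x\in k$. The algebra $(b,c(x))$ ramifies at $v_0$, where $h(x)\sim\omega$. It therefore ramifies at some other place, and at any such place $v$ the value $h(x)$ is a square. At the exceptional places this holds because the fraction is bounded on $k_v$, as $b$ is a nonsquare there. At the others, $v(x^2-b')>0$ and $x^2-b$ is a unit.

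Let $D$ be the set of $u\ne0$ for which the equation
\[ by_1^2+c(x)y_2^2-bc(x)y_3^2=uh(x) \]
has a solution $(x,y_1,y_2,y_3)$. Then $\rk(D)\le4$. For a given $x$, the equation is soluble if and only if $uh(x)$ is a nonsquare at all ramified places. So every $u\in D$ is a nonsquare in $k$ and satisfies $u\not\sim\omega$ at $v_0$.

Conversely let $u$ have these two properties. Neither $u$ nor $b$ lies in $\{1,b'\}k^{\times2}$. So there is a finite place $\q$ at which $b'$ is a square and $b,u$ are not. By the theorem on prescribed Hilbert symbols \cite[Thm.~3.7]{Pa}, there is $c\in k^\times$ such that $(b',c)=(b',\pi)$ and $(b,c)$ ramifies exactly at $v_0$ and $\q$. That theorem requires only the product formula and a local solution at each place. Here $b'$ is a square at every place where $\pi$ is not already a solution, so local solutions exist. Now $c\sim c(x)$ for some $x\in k$, and so $u\in D$. Hence $N_2=D\cup\omega D$.
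\end{proof}

\begin{prop}\label{kummer}
If $p$ is odd and $\mu_p\subset k$, then $\rk(N_p)\le4$.
\end{prop}

\begin{proof}
Let $\zeta$ generate $\mu_p$. The field $k$ is totally imaginary.

\emph{Dyadic symbols.} Let $T$ consist of one place of $k$ above each dyadic place of $\Q(\zeta)$, and choose uniformizers $\pi_v$ for $v\in T$. For $a\in1+4\pi_v^{-1}O_v$ put
\[ \lambda_v(a)=\Tr_{\F_v/\F_2(\zeta)}\bigl(\pi_v(1-a)/4\bigr)\in\F_2(\zeta)\subset\F_v .\]
This is a surjective homomorphism. The identity $(y,y')=(y+y',-yy')$, applied to $1-x$ and $xa$, gives
\[ (a,1-x)_v=\bigl(1-x(1-a),\,-xa(1-x)\bigr)_v .\]
For $c\in O_v$ the extension $k_v(\sqrt{1-4c})$ is unramified, and it is nontrivial exactly when $\Tr_{\F_v/\F_2}(c)=1$. Hence
\begin{equation}\label{dyadic}
(a,1-x)_v=\Tr_{\F_2(\zeta)/\F_2}\bigl(\zeta^i\lambda_v(a)\bigr)\qquad\text{for }x\in\zeta^i\pi_v(1+\m_v).
\end{equation}
In particular $\lambda_v$ vanishes on squares. The $\lambda_v$ together give a map $\lambda$ with values in $\Z[\zeta]/2$, which has dimension $p-1$ over $\F_2$.

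\emph{The set $D$.} Choose a set $T'$ of $p-1$ odd places at which $\omega$ is not a $p$-th power, and put $\lambda'(a)=(v(a)\bmod2)_{v\in T'}$. By weak approximation there are arbitrarily large finite groups $\mathcal A\subset k^\times/k^{\times2}$, represented by elements lying in $1+4\pi_v^{-1}O_v$ for all $v\in T$, on which $\lambda$ and $\lambda'$ are surjective. Fix such representatives. Let $K=k(\sqrt{\mathcal A})$, whose Galois group $G$ is dual to $\mathcal A$. The characters which factor through $\lambda$, resp.\ $\lambda'$, form subgroups $\Lambda_1,\Lambda_2\subset G$ of dimension $p-1$. Take $\mathcal A$ so large that $\Lambda=\Lambda_1+\Lambda_2$ has index at least the constant $C$ of Proposition \ref{sieve}.

Let $S$ be a finite set of finite places, containing $T'$ and the dyadic places, such that the representatives are $S$-units. For $v\in T$ let $B_v=\pi_v^p(1+\m_v)$. For the other $v\in S$ let $B_v\subset k_v^{\times p}$ be a nonempty compact open set, so close to $0$ that $1-W$ is a nonzero square whenever $W^p\in B_v$. Every $B_v$ consists of $p$-th powers. Let $D$ be the union of the sets $D_a$ of Proposition \ref{family}, over the $a\in\mathcal A$ with $\lambda(a)\ne0$ and $\lambda'(a)\ne0$. Then $\rk(D)\le3$.

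\emph{We have $D\subset N_p$.} Suppose that $z\in D_a$ lies in $\omega^jk^{\times p}$. At some $v\in T'$ the element $a$ is a nonsquare, so $z\in B_v$ and $p$ divides $j$. Thus $z=W^p$ with $W\in k$. Consider the algebras $(a,1-\zeta^iW)$ for $i\in\Z/p$.

At a place $v\notin T$ their local invariants do not depend on $i$. They vanish if $a$ is a square at $v$, and also if $v\in S_a$. Let $v\in J_a$. If $v(W)<0$, all the $1-\zeta^iW$ have the same valuation. If $v(W)\ge0$, at most one of them is a nonunit, because $1-\zeta$ is a unit when $v\nmid p$. (We include the places above $p$ in $S$.) Its valuation is then $v(1-z)$, which is even.

At $v\in T$, either $a$ is a square, or $W\in\zeta^{j_v}\pi_v(1+\m_v)$ for some $j_v$. By \eqref{dyadic} there is a unit $\varepsilon$ of $\Z[\zeta]/2$ with
\[ \textstyle\sum_{v\in T}(a,1-\zeta^iW)_v=\Tr\bigl(\zeta^i\varepsilon\lambda(a)\bigr).\]
By reciprocity this is independent of $i$. So $\Tr(\zeta^i(1-\zeta)\varepsilon\lambda(a))=0$ for all $i$. The trace form of $\Z[\zeta]/2$ is nondegenerate and $1-\zeta$ is a unit in this ring. Hence $\lambda(a)=0$, a contradiction.

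\emph{Conclusion.} Let $u\in k^\times\setminus k^{\times p}$ be a $p$-th power at every $v\in S$. Apply Proposition \ref{sieve} with $\Omega_v=\{s:us^p\in B_v\}$. The resulting group $H$ contains neither $\Lambda_1$ nor $\Lambda_2$. So neither $\lambda$ nor $\lambda'$ vanishes identically on $H^\perp\subset\mathcal A$. A group is not the union of two proper subgroups, so some $a\in H^\perp$ has $\lambda(a)\ne0$ and $\lambda'(a)\ne0$. This $a$ is a square at every $v\notin S$ with $v(1-us^p)>0$. Therefore $us^p\in D_a$.

Thus $N_p$ is the union of $\langle\omega\rangle Dk^{\times p}$ and of the set of $u$ whose image in $\prod_{v\in S}k_v^\times/k_v^{\times p}$ is not that of a power of $\omega$. Both have rank at most $4$, the second by Lemma \ref{local}(ii).
\end{proof}

\begin{prop}\label{five}
Assume $(H_k)$. If $\mu_p\not\subset k$, then $\rk(N_p)\le5$.
\end{prop}

\begin{proof}
Here $p$ is odd and $N_p=k^\times\setminus k^{\times p}$. Let $\zeta\in\bar k$ generate $\mu_p$. We use the forms
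\begin{equation}\label{forms}
q_i=x^2+2h_ixy+r_iy^2,\qquad Q_i=Aq_i+xy\qquad(i=1,2),
\end{equation}
whose invariants are
\[ \Delta_i=(1+2Ah_i)^2-4A^2r_i,\qquad\delta_i=4(h_i^2-r_i),\qquad R_i=r_i .\]
The elements $A,r_i$ will be constants, and the $h_i$ polynomials in a variable $U$.

\emph{Choice of $r_i$, $\phi$ and $\ell$.} Take two large places $w_1,w_2$, and $r_1,r_2\in O_k$ with $w_i(r_i)=1$ and $w_i(r_{3-i})=0$. Let $K=k(\rho_1,\rho_2)$ with $\rho_i^4=r_i$; its degree over $k$ is even. Choose $\kappa\in K^{\times2}$ with $k(\kappa^p)=K$, and let $\phi,\Phi$ be the minimal polynomials of $\kappa,\kappa^p$. Then $\Phi(W^p)=\prod_j\phi(\zeta^jW)$ is separable, and $\phi(0),\Phi(0)$ are nonzero squares. Choose $h_i^*\in k[U]$ with $h_i^*(\kappa^p)=-\rho_i^2$.

There are infinitely many places $\ell$ with $p\nmid\#\F_\ell^\times$. Choose one of sufficiently large norm, so that $\phi,\Phi,h_i^*$ are integral and $r_1,r_2,r_2-1,\Phi(0)$ are units at $\ell$. By Weil's bound there is $W_1\in O_k$, a unit at $\ell$, such that
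\begin{equation}\label{ell}
\phi(W_1)\text{ is a nonsquare unit and }\Phi(U_1)\text{ is a square unit at }\ell,\quad\text{where }U_1=W_1^p .
\end{equation}

\emph{Choice of $h_i$.} Put $h_i=h_i^*+(e_i+e_i'U)\Phi$, with $e_i,e_i'\in k$ integral at $\ell$. Then $h_i$ is nonconstant and $\Phi$ divides $\delta_i$. Take two new large places $w_1',w_2'$, at which $r_1,r_2$ are units, with $r_i$ a square at $w_i'$. By weak approximation we can arrange the following.
\begin{itemize}
\item Modulo $\ell$, the values $\delta_1(0),\delta_2(0),\delta_1(U_1)$ are nonsquares, and $2h_2(U_1)\equiv1+r_2$.
\item The element $\delta_i(0)$ has valuation $1$ at $w_i'$, and is a unit at $w_1,w_2,w_{3-i}'$.
\end{itemize}

\emph{Choice of $A$.} Let $S_0$ consist of $\ell$, the places which are not large (including the archimedean ones), and those at which some $r_i$ or $\delta_i(0)$ is not a unit. Take $w_i''\notin S_0$ at which $r_i$ is a square and $r_{3-i}$ is not. As polynomials in $A$ modulo $w_i''$, the invariant $\Delta_i(0)$ has two simple roots and $\Delta_{3-i}(0)$ has none. By the Chinese remainder theorem we can choose $A\in k$ such that:
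\begin{itemize}
\item $A$ has valuation $-1$ at $\ell$ and is integral at all other finite places;
\item $A$ is a nonzero square on $S_0\setminus\{\ell\}$, and has positive valuation at the $w_i$ and $w_i'$;
\item $\Delta_i(0)$ has valuation $1$ at $w_i''$;
\item $\Delta_1\Delta_2$ is prime to $\delta_1$ in $k[U]$ (this excludes finitely many $A$).
\end{itemize}
For $U=0$ the two pairs are marked by the places $w_i,w_i',w_i''$.

Let $S\supset S_0\cup\{w_1'',w_2''\}$ be a finite set such that, outside $S$, the polynomials $h_i,\phi,\Phi$ are integral and the following are units: $A$, the leading coefficients of the $h_i$, the discriminant of $\phi$, and the resultant of $\Delta_1\Delta_2$ and $\delta_1$.

\emph{A change of variable.} We choose a quadratic polynomial $g\in k[T]$ and put $W=W_0/g(W_0^p)$. At $\ell$ take $g$ close to $1+(T-U_1)^2/\pi$, with $\pi$ a uniformizer. Then $g$ has no root in $k_\ell$. For $W_0\in k_\ell$ we have $W\equiv W_1$ if $W_0\equiv W_1$, and $W\in\m_\ell$ otherwise. At the other noncomplex places $v\in S$ take $g$ close to a large multiple of an irreducible quadratic. Then $W$ is so small that $\phi(W)$ is a square, for all $W_0\in k_v$. Finally, after multiplying $g$ by a constant close to $1$ on $S$, we may assume that no root of $\Phi(W^p)$ is a branch point of $W_0\mapsto W$. The $p$ functions $\phi(\zeta^jW)$ of $W_0$ then have simple, pairwise distinct zeros, so they are independent modulo squares over $\bar k$.

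Let $F_U$ be the polynomial \eqref{F} formed from $\varphi_0=\Delta_2(U)$ and the values of $\phi$ at the roots of $T^p-U$. Let $D$ be the set of $z\in k^\times$ such that, with $U=z/g(z)^p$, there is $t\in k$ for which $\gamma=F_U(t)$ is nonzero and $Y_\gamma(k)\ne\emptyset$. The free variables are $z,t,x_1,x_2$, so $\rk(D)\le4$.

\emph{We have $D\subset N_p$.} Suppose $z=W_0^p\in D$, so that $U=W^p$ with $W\in k$. Let $a$ be the class of a point of $Y_\gamma(k)$. By Lemma \ref{signs}(i) we have $(\gamma,\phi(W))=0$. We compute $(a,\phi(W))_v$, taking $(x_i,y_i)$ primitive at $v$. It is zero on $S\setminus\{\ell\}$.

Let $v\notin S$. If $v(W)<0$, then $\phi(W)$ is a square. If $\phi(W)$ is a nonsquare unit, then $v(\gamma)$ is even, so $v(a)$ is even by Lemma \ref{points}(ii) and the symbol vanishes. Suppose $v(\phi(W))>0$. By Hensel's lemma $K$ embeds in $k_v$, with $\kappa\equiv W$. Then $q_i\equiv(x-\rho_i^2y)^2$. If both $q_i(x_i,y_i)$ are units, they are squares and $a\sim1$. If $q_i(x_i,y_i)\equiv0$ for some $i$, then $Q_i(x_i,y_i)\equiv\rho_i^2y_i^2$ is a square, so $a\sim1$ or $a\sim\gamma$. In each case the symbol vanishes.

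At $\ell$ we have $U\equiv0$ or $U\equiv U_1$. So $q_1$ has anisotropic reduction, $Q_1(x_1,y_1)$ has valuation $-1$, and $a$ has odd valuation. It follows that $q_2(x_2,y_2)$ is not a unit, which excludes $U\equiv0$. Hence $W\equiv W_1$, and $(a,\phi(W))_\ell=1$ by \eqref{ell}. This contradicts reciprocity.

\emph{Existence of points.} Let $u\in N_p$ be a $p$-th power in $k_\ell$, and put $L=k(u^{1/p})$. By (F4) we can choose $z=us^p$ such that $z\equiv U_1$ at $\ell$, $z$ is very close to $0$ on $S\setminus\{\ell\}$, and $\varphi=\phi(u^{1/p}s/g(z))\in L$ is generic. Its norm $\nu=\Phi(U)$ is a square at every $v\in S$, and the two pairs at $U$ are still marked. We exhibit points of $Y_1(k_v)$.
\begin{itemize}
\item For $v\in S_0\setminus\{\ell\}$ take $y_1=y_2=0$. The class is $a_v=1$.
\item For $v=\ell$ take $(x_1,y_1)=(1,0)$, so that $Q_1=A$ and $q_1=1$. The form $Q_2/A\equiv(x+y)(x+r_2y)$ has a simple zero $(\theta,1)$ with $\theta\equiv-1$, at which $q_2=-\theta/A\sim A$. Nearby there is a point with $Q_2\sim q_2\sim A$. The class is $a_\ell=A$.
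\item For $v\notin S$ with $v(U)<0$ take $(x_i,y_i)=(1,(A-1)/2h_i)$. Then $q_i\equiv A$ and $Q_i\equiv A^2$, so $a_v=1$.
\item At the remaining places the forms are integral, the $R_i$ are units, and Lemma \ref{points}(i) applies. If $\Delta_1\Delta_2$ is a unit, make all four values squares, so that $a_v=1$. Otherwise $A$ and $\delta_1$ are units. Then arrange $Q_1\sim Q_2\sim q_1\sim A$ and $q_2\sim1$, so that $a_v=A$.
\end{itemize}
Outside $S$ the case $a_v=A$ arises only where $U$ is integral and $\delta_1(U)$, hence $\Phi(U)$, is a unit. So $(a_v,\nu)_v=0$ for every $v$. At the marked places all four values have even valuation. Corollary \ref{twist} now gives $z\in D$.

Thus $N_p$ is the union of $Dk^{\times p}$ and of the set of $u\in k^\times$ which are not $p$-th powers in $k_\ell$. By Lemma \ref{local}(ii) it has rank at most $5$.
\end{proof}

\begin{theo}\label{main}
Let $k$ be a number field and $n>1$. The set $k^\times\setminus k^{\times n}$ is diophantine with four unknowns if $\mu_p\subset k$ for every prime $p$ dividing $n$. It is diophantine with five unknowns if $(H_k)$ holds, in particular if $k=\Q$.
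\end{theo}

\begin{proof}
The set is the union of the sets $k^\times\setminus k^{\times p^j}$, over the prime powers $p^j$ exactly dividing $n$. Each of these is the union of finitely many cosets $\omega^rk^{\times p^j}$, which have rank at most $1$, and of
\[ k^\times\setminus\langle\omega\rangle k^{\times p^j}=\bigcup_{0\le i<j}\langle\omega\rangle\cdot\{z^{p^i}:z\in N_p\}.\]
Hence
\begin{equation}\label{reduction}
\rk(k^\times\setminus k^{\times n})\le\max_{p\mid n}\rk(N_p).
\end{equation}
Apply Propositions \ref{two}, \ref{kummer} and \ref{five}, and Lemma \ref{dim}.
\end{proof}

\section{A variant of the proof}

Over a general number field we arrange that the required points of $Y_\gamma$ can be found over $\Q$. The conditions which involve $k$ are then imposed separately, at the cost of more unknowns. Only $(H_\Q)$ is used.

\begin{theo}\label{variant}
Let $k$ be a number field of degree $d$ and let $n>1$. Then $k^\times\setminus k^{\times n}$ is diophantine with $d+7$ unknowns.
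\end{theo}

\begin{proof}
By \eqref{reduction} and Propositions \ref{two} and \ref{kummer}, it suffices to bound $\rk(N_p)$ when $\mu_p\not\subset k$. Put
\[ \phi(W)=1-pW^2,\qquad\Phi(U)=1-p^pU^2 .\]
Then $\Phi(W^p)=\prod_j\phi(\zeta^jW)=\phi(W)\sum_{j<p}(pW^2)^j$. As before, choose a large place $\ell$ with $p\nmid\#\F_\ell^\times$, and $W_1$ satisfying \eqref{ell}. We take $\ell$ unramified over a rational prime $l\ne p$.

Use the forms \eqref{forms} with $A=1$ and constants $h_i,r_i\in\Q$. By weak approximation choose these so that the pairs are marked over $\Q$ by primes other than $l$, and so that, $l$-adically, $Q_1$ is close to $(x+y)^2+ly^2$ and $q_2(1,1)$ is close to $1/l$. Then $x_1=-1$, $x_2=1$ gives a point of $Y_1(\Q_l)$ of class $l$. Taking $y_1=y_2=0$ gives local points of class $1$ at every place. For $x_1\in k_\ell$, the valuation of $Q_1(x_1)$ is odd exactly when $x_1\equiv-1$. Let $S$ be the set of places of $k$ above $2$, $p$, $l$ and the primes at which a form is not integral or an invariant is not a unit.

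Let $b_1,\dots,b_d$ be a basis of $k/\Q$. For $\mathbf u\in k^d$ put $U=\sum_ju_jb_j$. Consider
\[ \prod_{\tau\colon k\to\bar k}\Bigl(T^p-\sum_ju_j\tau(b_j)\Bigr).\]
Its coefficients are polynomials over $\Q$ in the $u_j$, and it is divisible by $T^p-U$. Let $F_{\mathbf u}$ be the polynomial \eqref{F} formed from $\varphi_0=\Delta_2$ and the values of $\phi$ at its $pd$ roots.

Let $D$ be the set of values of $U$ arising from $\mathbf u\in k^d$, $t\in k$ and a $k$-point of $Y_\gamma$, where $\gamma=F_{\mathbf u}(t)\ne0$, subject to the following conditions, in which $a=Q_1(x_1)$.
\begin{enumerate}
\item $\Phi(U)\ne0$, and the conic attached to $(a,\Phi(U))$ has a $k$-point.
\item At $\ell$ we have $U\equiv W_1^p$ and $x_1\equiv-1$. At the other $v\in S$, the element $U$ lies in a fixed sufficiently small ball around $0$.
\end{enumerate}
Using Lemma \ref{local}(i) for (2), we find $\rk(D)\le d+1+2+1+2=d+6$.

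Suppose $U=W^p\in D$. Then $(\gamma,\phi(W))=0$ by Lemma \ref{signs}(i). By (2), the symbol $(a,\phi(W))_v$ is $1$ at $\ell$ and $0$ on $S\setminus\{\ell\}$. At a real place, $\Phi(U)\sim\phi(W)$. The same holds at $v\notin S$ with $v(\phi(W))>0$, because there $pW^2\equiv1$ and the quotient is congruent to $p$, which is a square. At these places the symbol vanishes by (1). At the remaining finite places $\phi(W)$ has even valuation. If it is not a square, then $v(\gamma)$ is even, and so is $v(a)$ by Lemma \ref{points}(ii). So the symbol vanishes there too. This contradicts reciprocity, and therefore $D\subset N_p$.

Now let $u\in N_p$ be a $p$-th power in $k_\ell$, and put $L=k(u^{1/p})$. The $pd$ conjugates over $\Q$ of $\varphi=\phi(u^{1/p}s)$ are squarefree, pairwise coprime polynomials in the rational coordinates of $s\in k$. By (F4) we can choose $s$ such that $\varphi$ is generic for $L/\Q$ and $U=us^p$ satisfies the conditions in (2). Then $N_{L/k}\varphi=\Phi(U)$ is a square at all $v\in S$. Let $\mathbf u\in\Q^d$ be the coordinates of $U$.

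Apply Corollary \ref{twist} over $\Q$, with $a_l=l$ and $a_v=1$ for $v\ne l$. We take $\Sigma$ to contain the primes below $S$ and below the places where $\Phi(U)$ is not a unit. We obtain $t\in\Q$ and a rational point of $Y_\gamma$ of class $a$. Since $a\sim l$ in $\Q_l$, we have $x_1\equiv-1$. It remains to check (1). Above $l$, $w$ and $\q$, the element $\Phi(U)$ is a square. Above the other places of $\Sigma$, the element $a$ is a square. Elsewhere both have even valuation. So (1) holds and $U\in D$.

As in Proposition \ref{five}, we conclude that $\rk(N_p)\le d+7$.
\end{proof}

\section{Appendix: Prime factors of the values of $x^p-uy^p$}

We prove Proposition \ref{sieve}. The distribution estimate \eqref{level} is a number field version of a classical one for binary forms; compare \cite{Gr}.

Rescaling $s$, we may assume $u\in O_k$. Put $P(x,y)=x^p-uy^p$, and let $\varrho(\p)$ be the number of roots of $T^p-u$ modulo a prime $\p\nmid pu$. The density of the condition $\p\mid P(x,y)$ is
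\[ g(\p)=\bigl(1+\varrho(\p)(N\p-1)\bigr)/N\p^2 .\]
Extend $g$ multiplicatively to squarefree ideals. The field $L=k(u^{1/p})$ has odd degree over $k$, so $\Gal(KL/L)=G$. The prime ideal theorem and Chebotarev's theorem over $L$ give, for $\sigma\in G$ and $Y'\ge Y\to\infty$,
\begin{equation}\label{mertens}
\sum_{N\p\le Y}g(\p)\log N\p=\log Y+O(1),\qquad
\sum_{\substack{Y\le N\p\le Y'\\ \Frob_\p=\sigma}}g(\p)=\frac1{\#G}\log\frac{\log Y'}{\log Y}+o(1).
\end{equation}
Choose an integer $M$ divisible by the primes of $S$, by those dividing $pu$, and by so many small primes that
\begin{equation}\label{dimension}
\prod_{Y\le N\p\le Y',\ \p\nmid M}(1-g(\p))^{-1}\le2\,\frac{\log Y'}{\log Y}\qquad(2\le Y\le Y').
\end{equation}
After replacing $M$ by a power, fix a class of pairs $(x,y)\in O_k^2$ modulo $M$ such that $y/x\in\Omega_v$ for $v\in S$, and $(x,y)\equiv(1,0)$ at the other primes dividing $M$. For such a pair and $s=y/x$, every prime occurring in the definition of $H$ divides $P(x,y)$ and does not divide $M$. From now on all ideals are prime to $M$, and implied constants may depend on all the data.

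Let $d=[k:\Q]$. Let $\mathcal B$ be the set of pairs in our class all of whose conjugates have absolute value at most $X^{1/d}$. Its expected size, by volume, is $c_0X^2$ with $c_0>0$. For squarefree $\dd$ write
\[ \#\{(x,y)\in\mathcal B:\dd\mid P(x,y)\}=g(\dd)c_0X^2+r_\dd .\]

\begin{lem}
For every $\epsilon>0$,
\begin{equation}\label{level}
\sum_{N\dd\le X^{1.9}}|r_\dd|\ll X^{2-1/(20d)+\epsilon}.
\end{equation}
\end{lem}

\begin{proof}
With $\nu$ running over the roots of $T^p-u$ modulo $\p$, we have
\[ \mathbf 1_{\p\mid P}=\textstyle\sum_\nu\mathbf 1_{x\equiv\nu y}-(\varrho(\p)-1)\mathbf 1_{x\equiv y\equiv0}.\]
So $\mathbf 1_{\dd\mid P}$ is a linear combination, with coefficients $O(X^\epsilon)$, of the characteristic functions of the lattices $\mathfrak e\Gamma_{\mathfrak f,\nu}$. Here $\dd=\mathfrak{ef}$, $\nu^p\equiv u\bmod\mathfrak f$, and $\Gamma_{\mathfrak f,\nu}=\{(x,y):x\equiv\nu y\bmod\mathfrak f\}$.

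Let $\Gamma\subset O_k^2$ be an $O_k$-submodule of finite index $I$, with successive minima $\lambda_1,\dots,\lambda_{2d}$, and put $m(\Gamma)=\lambda_1^d$. Multiplying by a basis of $O_k$ shows that $\lambda_1\asymp\lambda_d$ and $\lambda_{d+1}\asymp\lambda_{2d}$. By Minkowski's theorem, $\lambda_{2d}^d\asymp I/m$ and $m^2\ll I$, where $m=m(\Gamma)$. The error made in counting a translate of $M\Gamma$ in our box by volume is \cite[Thm.~5.4]{Wi}
\[ \ll\sum_{j=0}^{2d-1}\frac{X^{j/d}}{\lambda_1\cdots\lambda_j}\ll1+(X/m)^{2-1/d}.\]
Multiplying by a short element of $\mathfrak e^{-1}$ shows that $m(\mathfrak e\Gamma)\gg N\mathfrak e\cdot m(\Gamma)$.

The terms $1$ contribute $O(X^{1.9+\epsilon})$ in all. We have $1\ll m(\Gamma_{\mathfrak f,\nu})\ll X^{0.95}$. The number of pairs $(\mathfrak f,\nu)$ with $\mu\le m(\Gamma_{\mathfrak f,\nu})<2\mu$ is $O(\mu^2X^\epsilon)$. Indeed, there are $O(\mu^2)$ choices for a shortest vector $(x,y)$, and $\mathfrak f$ divides $P(x,y)\ne0$. After summation over $\mathfrak e$, these pairs contribute
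\[ \ll\mu^2X^\epsilon(X/\mu)^{2-1/d}=X^{2+\epsilon}(\mu/X)^{1/d}.\]
Summing over dyadic values of $\mu$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sieve}]
Let $\mathcal R\subset\mathcal B$ be the set of pairs for which $P(x,y)$ has no prime factor $\p\nmid M$ of norm less than $X^\eta$. Let $\mathcal D$ be the set of squarefree ideals of norm at most $X^{1.8}$ with no such prime factor.

We apply the fundamental lemma of the sieve \cite[Lemma 6.3]{IK} with level $X^{0.1}$. Its proof is combinatorial and applies to prime ideals ordered by norm. By \eqref{dimension}, its relative error is at most $1\%$ when $\eta>0$ is a sufficiently small \emph{absolute} constant. Thus, for $\dd\in\mathcal D$, the number of pairs in $\mathcal R$ with $\dd\mid P$ is
\[ (1+\theta_\dd)\,g(\dd)\,c_0X^2\prod_{N\p<X^\eta}(1-g(\p))+O\Bigl(\sum_{\mathfrak e}|r_{\dd\mathfrak e}|\Bigr),\qquad|\theta_\dd|\le0.01 .\]
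Here $\mathfrak e$ runs over the squarefree ideals of norm at most $X^{0.1}$ whose prime factors have norm less than $X^\eta$. The product is $\gg1/\log X$. Give $\mathcal R$ the uniform probability. By \eqref{level},
\[ \operatorname{Prob}(\dd\mid P)\le1.03\,g(\dd)+e_\dd,\qquad e_\dd\ge0,\qquad\sum_{\dd\in\mathcal D}e_\dd=o(1/\log X).\]

For a pair in $\mathcal R$, let $\mathfrak s$ be the product of the primes $\p\nmid M$ of norm at most $X^{1.6}$ which divide $P(x,y)$. By \eqref{mertens}, the mean of $\log N\mathfrak s$ is at most $(1.648+o(1))\log X$. For large $X$, the probability that $N\mathfrak s>X^{1.8}$ is therefore less than $0.92$.

Put $J=\log(1.8/\eta)$. Write each $\dd\ne(1)$ in $\mathcal D$ as $\p\dd'$, and sum first over $\p$ using \eqref{mertens}. This gives
\[ \sum_{\substack{\dd\in\mathcal D,\ \dd\ne(1)\\ \Frob_\dd\in\Lambda}}g(\dd)\le\frac{Je^J}{[G:\Lambda]}+o(1).\]
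Take $C=100Je^J$. For large $X$, the probability that some such $\dd$ divides $P(x,y)$ is less than $0.02$.

Choose a pair for which neither event occurs. Let $H_0\subset G$ be generated by the Frobenius elements of the primes dividing $\mathfrak s$. Every nonzero element of $H_0$ is $\Frob_\dd$ for a divisor $\dd\ne(1)$ of $\mathfrak s$, and $\dd\in\mathcal D$. Hence $H_0\cap\Lambda=0$. Since $|N_{k/\Q}P(x,y)|\ll X^p$, the number of prime factors of norm greater than $X^{1.6}$ is at most $p/1.6+o(1)$. As $p\ge3$, this is less than $p-1$. So the image of $H$ in $G/H_0$ has dimension at most $p-2$, and $H\cap\Lambda$ injects into that image.
\end{proof}

\end{document}
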